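\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\zz}{\mathbf z}
\newcommand{\ww}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Log-Concavity in the Stochastic Six-Vertex Model]
{Log-Concavity in the Stochastic Six-Vertex Model\\ and the Asymmetric Exclusion Process}
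\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_{m,n}$ be the height function of the stochastic six-vertex model with step boundary data. We prove that, for all values of the parameters, the distribution of $H_{m,n}$ is ultra-log-concave of order $\min\{m,n\}$. This establishes the exact form of a property that Das, Liao, and Mucciconi proved in a weak form. More generally, we prove that the generating polynomial of the set of edges through which the paths leave a Young diagram is Lorentzian. The proof realizes this polynomial as the dominant eigenvector of a deformation of Defant's open-endpoint recurrence. We deduce that the current of the asymmetric simple exclusion process with step initial data is ultra-log-concave at every time, and we obtain a local limit theorem for its Tracy--Widom fluctuations. We also prove ultra-log-concavity for deformed polynuclear growth, which includes the longest increasing subsequence of a permutation of Poisson size.
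\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Stochastic Six-Vertex Model}
The stochastic six-vertex model was introduced by Gwa and Spohn \cite{GS}. It is one of the basic models in the Kardar--Parisi--Zhang universality class, and several other members of that class are limits of it.

Fix $b,c\in[0,1]$ and a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n>0)$ with $n\geq1$. Put $m=\lambda_1$ and $N=m+n$. We identify $\lambda$ with the set of vertices $(a,j)$ of the square grid such that $1\leq j\leq n$ and $1\leq a\leq\lambda_j$. One path enters each of the $n$ rows from the left, and no paths enter from below. The paths move up and to the right, and each edge carries at most one path. They obey the following rules, with independent choices at different vertices.
\begin{itemize}
\item If two paths enter a vertex, then both outgoing edges are occupied.
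\item A single path entering from the left continues to the right with probability $b$ and turns up otherwise.
\item A single path entering from below continues up with probability $c$ and turns right otherwise.
\end{itemize}
When $\lambda$ is a rectangle with $m$ columns and $n$ rows, the \dfn{height function} $H_{m,n}$ is the number of paths that leave through the top side. Some authors use $n-H_{m,n}$ instead, which does not affect log-concavity.

We call a nonnegative sequence $(p_j)_{j\geq0}$ \dfn{log-concave} if $p_j^2\geq p_{j-1}p_{j+1}$ for all $j\geq1$ and its positive terms are consecutive. It is \dfn{ultra-log-concave of order $d$} if it vanishes for $j>d$ and $(p_j/\binom dj)_{j=0}^d$ is log-concave. It is \dfn{ultra-log-concave of order $\infty$} if $(j!\,p_j)_{j\geq0}$ is log-concave. Ultra-log-concavity of a finite order implies that of order $\infty$, which implies log-concavity. We apply these terms to a random variable $X$ by taking $p_j=\PP(X=j)$.

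Baslingker, Krishnapur, and Madiman \cite{BKM} proved log-concavity for several determinantal models, including geometric last passage percolation and the first row of a Poissonized Plancherel partition. The height function $H_{m,n}$ is harder to treat because its known connection with Schur measures involves an additional random shift. Das, Liao, and Mucciconi \cite{DLM} proved that its tail probabilities are log-concave in a weak, approximate sense, and they used this to remove the shift and derive a large deviation principle. To our knowledge, it has remained open whether exact log-concavity holds. We prove that it does, in a stronger form.

\begin{theorem}\label{thm:height}
For all $b,c\in[0,1]$ and $m,n\geq1$, the height function $H_{m,n}$ is ultra-log-concave of order $\min\{m,n\}$. In particular, each of $\PP(H_{m,n}=j)$, $\PP(H_{m,n}\geq j)$, and $\PP(H_{m,n}\leq j)$ is a log-concave sequence in $j$.
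\end{theorem}

We deduce \cref{thm:height} from a multivariate statement. There are $N$ edges leading out of $\lambda$, one for each row and one for each column. Number them $1,\ldots,N$ from northwest to southeast, and let $\cS_\lambda$ be the random set of the $n$ occupied ones. The \dfn{exit polynomial} of $\lambda$ is
\[
 Z_\lambda(z_1,\ldots,z_N)=\sum_{S}\PP(\cS_\lambda=S)\prod_{i\in S}z_i .
\]

\begin{theorem}\label{thm:exit}
For all $b,c\in[0,1]$ and every partition $\lambda$, the polynomial $Z_\lambda$ is Lorentzian.
\end{theorem}

Lorentzian polynomials are due to Br\"and\'en and Huh \cite{BH}; an equivalent notion was developed by Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV}. In the symmetric case $b=c$, \cref{thm:exit} follows from work of Borcea, Br\"and\'en, and Liggett \cite{BBL}, who showed that symmetric random swaps preserve the stronger property of real stability.

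That approach does not extend to the asymmetric case. A single asymmetric swap can destroy the Lorentzian property (\cref{ex:gate}). Moreover, $Z_\lambda$ is not real-stable in general. If it were, then $H_{n,n}$ would be a sum of independent Bernoulli variables. Such sums have Gaussian limits when their variances diverge, whereas $H_{n,n}$ has Tracy--Widom fluctuations for $0<c<b<1$ \cite{BCG}.

\subsection{Exclusion and Growth}
In the \dfn{asymmetric simple exclusion process} (ASEP) on $\ZZ$, each particle attempts to jump one step right at rate $r_+$ and one step left at rate $r_-$. Jumps to occupied sites are suppressed. \dfn{Step initial data} means that the occupied sites at time $0$ are the nonpositive integers. The \dfn{current} $X_\tau(x)$ is the number of particles at sites greater than $x$ at time $\tau$.

\begin{theorem}\label{thm:ASEP}
Consider ASEP with step initial data and arbitrary rates $r_+,r_-\geq0$. For every $\tau\geq0$ and every set $\Lambda\subseteq\ZZ$ that is bounded below, the number of particles in $\Lambda$ at time $\tau$ is ultra-log-concave of order $\infty$. In particular, this holds for $X_\tau(x)$.
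\end{theorem}

In \cref{cor:local}, we use this to strengthen Tracy and Widom's limit theorem for the current \cite{TW} to a local limit theorem.

The \dfn{deformed polynuclear growth model} of Aggarwal, Borodin, and Wheeler \cite{ABW} is defined as follows. Each point of a Poisson process of intensity $\theta$ in the unit square emits one ray upward and one ray to the right. When two rays meet, both continue with probability $q$ and both stop otherwise, independently at each meeting. Let $L_{\theta,q}$ be the number of rays that reach the top side.

\begin{theorem}\label{thm:PNG}
For all $\theta>0$ and $q\in[0,1]$, the variable $L_{\theta,q}$ is ultra-log-concave of order $\infty$.
\end{theorem}

The variable $L_{\theta,0}$ is the length of the longest increasing subsequence of a uniform permutation whose size is Poisson with mean $\theta$ \cite{AD}. Even in this case, \cref{thm:PNG} strengthens the log-concavity proved in \cite{BKM}.

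\subsection{Open Endpoints}
Our method comes from Defant's work on stack-sorting fibers \cite[Section~4]{Defant}. He builds a noncrossing matching one vertex at a time and records $h$ open endpoints by the monomial $t^h/h!$. With this normalization, adjoining a root becomes the operator
\[
 U\longmapsto AU+\int_0^tU\dd s+B\,\partial_tU .
\]
He shows that this operator preserves Lorentzian polynomials whenever the quadratic kernel $B+At+t^2/2$ is Lorentzian.

We use an operator of the same kind with $\int_0^t$ replaced by $\int_{qt}^t$, where $q=c/b$. The deformation subtracts a square from the kernel, so it cannot create a positive eigenvalue. A product of these operators is a transfer matrix for $q$-bosons.

The relation between $q$-bosons and the stochastic six-vertex model is due to Borodin, Bufetov, and Wheeler \cite{BBW}. The identity in \cref{lem:exchange} is the standard Yang--Baxter equation behind it, which we verify directly. Our contribution is to show that the transfer matrix preserves Lorentzian polynomials and to pass this property to its dominant eigenvector, which is $Z_\lambda$.

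\subsection{Outline}
\Cref{sec:prelim} collects the facts we need about Lorentzian polynomials and rewrites the model as a sequence of random swaps. \Cref{sec:operator} introduces the open-endpoint operator. In \cref{sec:eigen}, we prove \cref{thm:height,thm:exit}, together with an inhomogeneous version of the latter. \Cref{sec:limits} proves \cref{thm:ASEP,thm:PNG} and the local limit theorem. \Cref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}
Write $[N]=\{1,\ldots,N\}$ and $\zz^S=\prod_{i\in S}z_i$. A polynomial is \dfn{multiaffine} in a set of variables if it has degree at most $1$ in each of them. We use the convention $0^0=1$.

\subsection{Lorentzian Polynomials}
A set $M\subseteq\ZZ_{\geq0}^r$ of vectors with equal coordinate sums is \dfn{M-convex} if the following holds. Whenever $\alpha,\beta\in M$ and $\alpha_i>\beta_i$, there is an index $j$ such that $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in M$. For example, the integer points of a box that have a prescribed coordinate sum form an M-convex set.

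Let $f$ be a homogeneous polynomial of degree $d$ with nonnegative coefficients. If $d\leq1$ or $f=0$, then $f$ is \dfn{Lorentzian}. Otherwise, $f$ is Lorentzian if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form with at most one positive eigenvalue \cite[Theorem~2.25]{BH}. We use the following results from \cite[Section~2]{BH}.
\begin{enumerate}
\item[(L1)] The class of Lorentzian polynomials is closed under products, partial derivatives, linear substitutions with nonnegative coefficients, and coefficientwise limits.
\item[(L2)] The polynomial $\sum_{j=0}^dp_jx^jy^{d-j}$ is Lorentzian if and only if $(p_j)$ is ultra-log-concave of order $d$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~3.2]{BH}}]\label{thm:symbol}
Let $T$ be a linear operator on the polynomials that have degree at most $\kappa_i$ in $z_i$ for each $i$. Suppose $T$ sends each monomial to zero or to a homogeneous polynomial of the same degree. If
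\[
 \Sym_\kappa(T)=\sum_{0\leq\alpha\leq\kappa}\Big(\prod_i\binom{\kappa_i}{\alpha_i}\Big)T(\zz^\alpha)\,\ww^{\kappa-\alpha}
\]
is Lorentzian, then $T$ sends Lorentzian polynomials to Lorentzian polynomials.
\end{theorem}

We also use three elementary facts about log-concave sequences. They are closed under termwise products, under convolution, and under termwise limits. The last fact holds because log-concavity is equivalent to the inequalities $p_ip_l\leq p_jp_k$ for all $i\leq j\leq k\leq l$ with $i+l=j+k$.

\subsection{Random Swaps}\label{subsec:swaps}
Build $\lambda$ by adding one vertex at a time, so that every intermediate set is a Young diagram $\mu$. At each stage, every row $j\in[n]$ has a first horizontal edge that does not point to a vertex of $\mu$. Likewise, every column $a\in[m]$ has a first such vertical edge. Call these the \dfn{boundary edges} of $\mu$, and give them the positions $1,\ldots,N$ from northwest to southeast. When $\mu$ is empty, the occupied positions are $1,\ldots,n$.

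Just before $(a,j)$ is added, its left and bottom edges have positions $i$ and $i+1$, where $i=n+a-j$. They are replaced by its top and right edges, in this order. Thus, a lone path at position $i$ moves to $i+1$ with probability $b$, and a lone path at position $i+1$ moves to $i$ with probability $c$.

Let $R_i=R_i(b,c)$ be the operator on multiaffine polynomials that commutes with multiplication by every variable other than $z_i,z_{i+1}$, fixes $1$ and $z_iz_{i+1}$, and satisfies
\[
 R_i(z_i)=(1-b)z_i+bz_{i+1},\qquad R_i(z_{i+1})=cz_i+(1-c)z_{i+1}.
\]
If $i_1,\ldots,i_\ell$ are the values of $n+a-j$ for the successive vertices of $\lambda$, then
\begin{equation}\label{eq:product}
 Z_\lambda=R_{i_\ell}\cdots R_{i_1}(z_1\cdots z_n).
\end{equation}

\begin{example}\label{ex:square}
For the $2\times2$ square, $Z_\lambda=R_2R_3R_1R_2(z_1z_2)$ equals
\begin{align*}
 &(1-b)^2(1+bc)\,z_1z_2+b(1-b)\big(1+(1-b)(1-c)\big)z_1z_3\\
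 &\qquad+b^2(1-b)(z_1z_4+z_2z_3)+b^3(1-b)\,z_2z_4+b^4z_3z_4.
\end{align*}
For $b=c=1/2$, the height $H_{2,2}$ takes the values $0,1,2$ with probabilities $1/16$, $10/16$, $5/16$.
\end{example}

\begin{example}\label{ex:gate}
The polynomial $(z_1+z_2)(z_3+z_4)$ is Lorentzian. Applying $R_2(b,0)$ with $b>0$ gives
\[
 z_1z_3+z_1z_4+z_2z_3+(1-b)z_2z_4+bz_3z_4.
\]
Its Hessian has trace $0$ and determinant $b^2>0$, so it has two positive eigenvalues. Hence, one cannot prove \cref{thm:exit} by treating the factors in \eqref{eq:product} separately.
\end{example}

\section{The Open-Endpoint Operator}\label{sec:operator}
Throughout this section, fix $q\in[0,1)$. Define an operator $J$ on polynomials in $t$ by
\[
 (JU)(t)=\int_{qt}^tU(s)\dd s,
\]
and write $\partial=\partial_t$. In the factorially normalized basis, we have
\[
 J\,\frac{t^h}{h!}=(1-q^{h+1})\frac{t^{h+1}}{(h+1)!}.
\]
Thus, $\partial J$ and $J\partial$ multiply $t^h$ by $1-q^{h+1}$ and $1-q^h$, respectively. It follows that
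\begin{equation}\label{eq:boson}
 \partial J=qJ\partial+(1-q).
\end{equation}

Consider polynomials in $z_1,\ldots,z_N,t$ that are multiaffine in $z_1,\ldots,z_N$. Given $i\in[N]$, write such a polynomial as $U_0+z_iU_1$, where $U_0$ and $U_1$ do not involve $z_i$. Define
\begin{equation}\label{eq:K}
 K_i(U_0+z_iU_1)=U_0+z_iU_1+JU_1+z_i\,\partial U_0.
\end{equation}
The last two terms have a matching interpretation. An occupied position can be emptied and made into an open endpoint, or an empty position can be filled by closing an open endpoint. The operator $K_i$ preserves total degree and multiaffinity in $\zz$.

\subsection{The Deformed Kernel}

\begin{lemma}\label{lem:kernel}
For every integer $k\geq1$, the polynomial
\[
 \Psi_k=\frac{(t+v)^{k+1}-(qt+v)^{k+1}}{(k+1)!}+(z+w)\frac{(t+v)^k}{k!}+zw\frac{(t+v)^{k-1}}{(k-1)!}
\]
in the variables $z,w,t,v$ is Lorentzian.
\end{lemma}

\begin{proof}
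The coefficient of $t^hv^{k+1-h}$ is $(1-q^h)/(h!\,(k+1-h)!)$, which is zero for $h=0$ and positive for $h\geq1$. Therefore, $\Psi_k$ has nonnegative coefficients. Its support consists of all monomials of degree $k+1$ that have degree at most $1$ in each of $z,w$ and degree at most $k$ in $v$. This set is M-convex.

It remains to examine the derivatives of order $k-1$. For $0\leq h\leq k-1$, we have
\begin{align*}
 \partial_t^h\partial_v^{k-1-h}\Psi_k
 &=zw+(z+w)(t+v)+\frac{(t+v)^2}{2}-\frac{q^h(qt+v)^2}{2}\\
 &=(z+t+v)(w+t+v)-\frac{(t+v)^2}{2}-\frac{q^h(qt+v)^2}{2}.
\end{align*}
A product of two real linear forms has at most one positive eigenvalue. Subtracting a positive semidefinite form does not increase the number of positive eigenvalues. Hence, these derivatives satisfy the required condition.

A derivative that uses $\partial_z$ once and does not use $\partial_w$ equals $(t+v)(t+v+2w)/2$. The case with $z$ and $w$ interchanged is symmetric. A derivative that uses each of $\partial_z,\partial_w$ once equals $(t+v)^2/2$. All of these are products of two linear forms, and all other derivatives of order $k-1$ vanish.
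\end{proof}

The first three terms in the displayed formula for $\partial_t^h\partial_v^{k-1-h}\Psi_k$ form the kernel of \cite{Defant}, with $A=z+w$ and $B=zw$, evaluated at $t+v$.

\begin{proposition}\label{prop:preserver}
The operator $K_i$ sends Lorentzian polynomials that are multiaffine in $\zz$ to Lorentzian polynomials.
\end{proposition}

\begin{proof}
Choose a bound $k\geq1$ for the degree in $t$, and use the bound $1$ for each $z_j$. Let $v$ and $w_j$ be the corresponding variables in the symbol. Since $\sum_h\binom kht^hv^{k-h}=(t+v)^k$, the symbol of $K_i$ is the product of $\prod_{j\neq i}(z_j+w_j)$ and
\begin{align*}
 K_i\big((z_i+w_i)(t+v)^k\big)
 &=(z_i+w_i)(t+v)^k+\int_{qt}^t(s+v)^k\dd s+kz_iw_i(t+v)^{k-1}\\
 &=k!\,\Psi_k(z_i,w_i,t,v).
\end{align*}
The symbol is Lorentzian by \cref{lem:kernel} and (L1), so \cref{thm:symbol} applies.
\end{proof}

\subsection{The Transfer Operator}
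Let $V$ be the real vector space with basis $\{\zz^S:S\subseteq[N],\ |S|=n\}$. For $\uu\in\RR_{>0}^N$, let $D_\uu$ be the substitution $z_i\mapsto u_iz_i$ for all $i$. Define $C_\uu\colon V\to V$ by
\begin{equation}\label{eq:C}
 C_\uu F=D_\uu\big(K_1K_2\cdots K_NF\big)\big|_{t=0}.
\end{equation}
Setting $t=0$ retains the terms with no open endpoints. By \cref{prop:preserver} and (L1), we obtain the following.

\begin{corollary}\label{cor:transfer}
The operator $C_\uu$ sends Lorentzian polynomials in $V$ to Lorentzian polynomials.
\end{corollary}

Write $\|S\|=\sum_{i\in S}i$ and $\uu^S=\prod_{i\in S}u_i$.

\begin{lemma}\label{lem:triangular}
The polynomial $C_\uu\zz^S-\uu^S\zz^S$ is a linear combination of monomials $\zz^{S'}$ with $\|S'\|<\|S\|$.
\end{lemma}

\begin{proof}
The operators in \eqref{eq:C} are applied in the order $K_N,\ldots,K_1$. Follow a sequence of choices of terms in \eqref{eq:K} that transforms $\zz^S$ into a multiple of $\zz^{S'}$. After $K_i$ has been applied, the exponents of $z_i,\ldots,z_N$ no longer change, and the exponent of $t$ is
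\[
 |S\cap\{i,\ldots,N\}|-|S'\cap\{i,\ldots,N\}|.
\]
This number is therefore nonnegative. Summing over $i$ gives $\|S'\|\leq\|S\|$, with equality only when $S'=S$. In that case, every $K_i$ has contributed its identity term, and $D_\uu$ contributes $\uu^S$.
\end{proof}

\section{Exit Polynomials as Eigenvectors}\label{sec:eigen}

\subsection{The Exchange Relation}
Let $s_i\uu$ be the vector obtained from $\uu$ by interchanging $u_i$ and $u_{i+1}$.

\begin{lemma}\label{lem:exchange}
Let $q\in[0,1)$, and put $y=u_i$ and $x=u_{i+1}$. If $c=qb$ and $y(1-b)=x(1-c)$, then
\[
 R_i(b,c)\,C_\uu=C_{s_i\uu}\,R_i(b,c).
\]
\end{lemma}

\begin{proof}
The operator $R_i$ and the rescalings of $z_i,z_{i+1}$ commute with each $K_j$ for $j\notin\{i,i+1\}$. They also commute with the rescalings of the other variables and with setting $t=0$. It therefore suffices to compare operators on the two variables $z_i,z_{i+1}$.

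In the ordered basis $1,z_i,z_{i+1},z_iz_{i+1}$, with columns indexing inputs, the matrices of $K_iK_{i+1}$ and $R_i$ are
\[
 M=\begin{pmatrix}
 1&J&J&J^2\\
 \partial&1&\partial J&J\\
 \partial&J\partial&1&J\\
 \partial^2&\partial&\partial&1
 \end{pmatrix}
 \quad\text{and}\quad
 R=\begin{pmatrix}
 1&0&0&0\\
 0&1-b&c&0\\
 0&b&1-c&0\\
 0&0&0&1
 \end{pmatrix}.
\]
We must show that
\[
 R\,\diag(1,y,x,xy)\,M=\diag(1,x,y,xy)\,MR.
\]
Let $R'$ be the central $2\times2$ block of $R$, and put $\rho=y(1-b)=x(1-c)$. The first and last rows of the two sides agree because $(1,1)R'=(1,1)$. The remaining entries of the first and last columns agree because
\[
 R'\begin{pmatrix}y\\x\end{pmatrix}=\begin{pmatrix}\rho+cx\\by+\rho\end{pmatrix}=\begin{pmatrix}x\\y\end{pmatrix}.
\]
The central blocks of the left and right sides are, respectively,
\[
 \begin{pmatrix}\rho+cx\,J\partial&\rho\,\partial J+cx\\ by+\rho\,J\partial&by\,\partial J+\rho\end{pmatrix}
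 \quad\text{and}\quad
 \begin{pmatrix}x(1-b)+bx\,\partial J&cx+\rho\,\partial J\\ \rho\,J\partial+by&cy\,J\partial+y(1-c)\end{pmatrix}.
\]
Their off-diagonal entries agree. By \eqref{eq:boson} and $c=qb$, we have $b\,\partial J=c\,J\partial+b-c$. Consequently,
\[
 x(1-b)+bx\,\partial J=cx\,J\partial+\rho
 \quad\text{and}\quad
 by\,\partial J+\rho=cy\,J\partial+y(1-c),
\]
so the diagonal entries agree as well.
\end{proof}

\subsection{The Dominant Eigenvector}
We now allow the probabilities $b$ and $c$ to depend on the vertex. Formula \eqref{eq:product} remains valid when each factor uses the probabilities at its own vertex.

\begin{theorem}\label{thm:inhomogeneous}
Let $q\in[0,1)$, and let $x_1,\ldots,x_m,y_1,\ldots,y_n$ be positive numbers such that $x_a<y_j$ for all $a$ and $j$. At the vertex $(a,j)$ of $\lambda$, use the probabilities
\[
 b_{a,j}=\frac{y_j-x_a}{y_j-qx_a}\quad\text{and}\quad c_{a,j}=qb_{a,j}.
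\]
Then the exit polynomial $Z_\lambda$ is Lorentzian.
\end{theorem}

\begin{proof}
Label each horizontal edge in row $j$ by $y_j$ and each vertical edge in column $a$ by $x_a$. At each stage of the construction in \cref{subsec:swaps}, the labels of the boundary edges form a vector in $\RR_{>0}^N$. The initial vector is
\[
 \uu_0=(y_n,\ldots,y_1,x_1,\ldots,x_m).
\]
Let $\uu$ be the final vector, and put $Y=y_1\cdots y_n$.

The set $[n]$ minimizes $\|S\|$ among the sets of size $n$. By \cref{lem:triangular}, we have $C_{\uu_0}\zz^{[n]}=Y\zz^{[n]}$. Adding the vertex $(a,j)$ interchanges the label $y_j$ in position $i$ with the label $x_a$ in position $i+1$, and
\[
 y_j(1-b_{a,j})=\frac{(1-q)x_ay_j}{y_j-qx_a}=x_a(1-c_{a,j}).
\]
Thus, \cref{lem:exchange} applies to every factor in \eqref{eq:product}. We conclude that
\begin{equation}\label{eq:eigen}
 C_\uu Z_\lambda=YZ_\lambda.
\end{equation}

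By \cref{lem:triangular}, the eigenvalues of $C_\uu$, counted with algebraic multiplicity, are the positive numbers $\uu^S$ with $|S|=n$. Let $S_0$ be the set of positions of the row labels in $\uu$. Every row label exceeds every column label, so $\uu^{S_0}=Y$ and $\uu^S<Y$ for all $S\neq S_0$. Therefore, $Y$ is a simple eigenvalue that strictly dominates all others in absolute value. It follows that $(C_\uu/Y)^k$ converges as $k\to\infty$ to a projection onto the corresponding eigenspace. By \eqref{eq:eigen}, this eigenspace is spanned by $Z_\lambda$. Hence,
\[
 \lim_{k\to\infty}Y^{-k}C_\uu^k\,\zz^{S_0}=\gamma Z_\lambda
\]
for some real number $\gamma$. Triangularity shows that the coefficient of $\zz^{S_0}$ in $Y^{-k}C_\uu^k\zz^{S_0}$ is $1$ for every $k$. Since $Z_\lambda$ has nonnegative coefficients, we must have $\gamma>0$.

The monomial $\zz^{S_0}$ is Lorentzian. By \cref{cor:transfer}, so is each $Y^{-k}C_\uu^k\zz^{S_0}$. The limit is Lorentzian by (L1).
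\end{proof}

\subsection{Homogeneous Weights}

\begin{proof}[Proof of \cref{thm:exit}]
Write $Z_\lambda^{b,c}$ to display the parameters. Suppose first that $0<c<b<1$. Set
\[
 q=c/b,\qquad y=1-c,\qquad x=1-b.
\]
Then $0<x<y$ and $(y-x)/(y-qx)=b$. Applying \cref{thm:inhomogeneous} with all row labels equal to $y$ and all column labels equal to $x$ shows that $Z_\lambda^{b,c}$ is Lorentzian.

We next show that $Z_\lambda^{c,b}$ is obtained from $Z_\lambda^{b,c}$ by a positive rescaling. For $\uu\in\RR_{>0}^N$, let $W_\uu$ be the substitution $z_i\mapsto q^iz_i/u_i$ for all $i$. If $u_i=y$ and $u_{i+1}=x$, then
\begin{equation}\label{eq:gauge}
 R_i(c,b)\,W_\uu=W_{s_i\uu}\,R_i(b,c).
\end{equation}
This is clear on monomials containing both or neither of $z_i,z_{i+1}$. On the other monomials, it reduces to the identity
\[
 \begin{pmatrix}1-c&b\\c&1-b\end{pmatrix}\begin{pmatrix}1/y&0\\0&q/x\end{pmatrix}
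 =\begin{pmatrix}1/x&0\\0&q/y\end{pmatrix}\begin{pmatrix}1-b&c\\b&1-c\end{pmatrix},
\]
which follows from the definitions of $q,x,y$. Apply \eqref{eq:gauge} to each factor in \eqref{eq:product}. Since $W_{\uu_0}$ multiplies $\zz^{[n]}$ by a positive constant, we find that $Z_\lambda^{c,b}$ is a positive multiple of $W_\uu Z_\lambda^{b,c}$, where $\uu$ is the final vector of labels. It is Lorentzian by (L1).

We have now proved the theorem for all distinct $b,c\in(0,1)$. These pairs are dense in $[0,1]^2$, and the coefficients of $Z_\lambda^{b,c}$ are polynomials in $b,c$. The remaining cases follow by taking limits.
\end{proof}

The multivariate statement allows conditioning and reweighting.

\begin{corollary}\label{cor:conditional}
Let $A,B,\Lambda$ be pairwise disjoint subsets of $[N]$ with $|A|\leq n$, and let $\omega_1,\ldots,\omega_N$ be positive numbers. The coefficients of
\[
 G(x)=\sum_{\substack{S\supseteq A\\ S\cap B=\varnothing}}\PP(\cS_\lambda=S)\Big(\prod_{i\in S\setminus A}\omega_i\Big)x^{|S\cap\Lambda|}
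\]
form an ultra-log-concave sequence of order $n-|A|$. In particular, $|\cS_\lambda\cap\Lambda|$ is ultra-log-concave of order $n$ for every $\Lambda\subseteq[N]$.
\end{corollary}

\begin{proof}
Differentiate $Z_\lambda$ once with respect to each $z_i$ with $i\in A$. Then set $z_i=0$ for $i\in B$, set $z_i=\omega_ix$ for $i\in\Lambda$, and set $z_i=\omega_iy$ for all other $i$. The result is $y^{n-|A|}G(x/y)$. It is Lorentzian by \cref{thm:exit} and (L1), so (L2) applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:height}]
For the rectangle, we have $H_{m,n}=|\cS_\lambda\cap[m]|$. By \cref{cor:conditional}, this variable is ultra-log-concave of order $n$.

Now reflect the rectangle in the diagonal, and interchange occupied and empty edges. In terms of positions, this replaces $S$ by $\{N+1-i:i\notin S\}$. The initial set $[n]$ becomes $[m]$, and $R_i(b,c)$ becomes $R_{N-i}(b,c)$. We obtain the model with the same parameters on the transposed rectangle. Its top exits correspond to the empty edges on the right side of the original rectangle, and there are $n-(n-H_{m,n})=H_{m,n}$ of these. Thus, $H_{m,n}$ and $H_{n,m}$ have the same distribution, so $H_{m,n}$ is also ultra-log-concave of order $m$.

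Finally, each sequence of tail probabilities is the convolution of the sequence of point probabilities, or of its reverse, with $(1,1,1,\ldots)$. It is therefore log-concave.
\end{proof}

\section{Exclusion, Growth, and a Local Limit Theorem}\label{sec:limits}

\subsection{The Exclusion Process}
The convergence of the stochastic six-vertex model to ASEP is well known \cite{Aggarwal,BCG}. We include the short argument that suffices for step initial data.

\begin{proof}[Proof of \cref{thm:ASEP}]
Consider the following discrete-time process on $\ZZ$, started from step initial data. In round $\ell\geq1$, update each pair of sites $\{x,x+1\}$ with $x\equiv\ell-1\pmod2$ independently. In such a pair, a lone particle at $x$ moves right with probability $b$, and a lone particle at $x+1$ moves left with probability $c$.

By induction, only the pairs with $|x|\leq\ell-1$ can change in round $\ell$. Let $\lambda=(n,n-1,\ldots,1)$, and identify position $i$ with the site $i-n$. The vertex $(a,j)$ acts on the pair with $x=a-j$. Hence, the vertices with $a+j=\ell+1$ perform exactly round $\ell$. After $n$ rounds, the set of occupied sites greater than $-n$ therefore has the same distribution as $\cS_\lambda-n$. If $n$ is large enough that all elements of $\Lambda$ exceed $-n$, then \cref{cor:conditional} shows that the number of particles in $\Lambda$ is ultra-log-concave of order $n$. It is thus ultra-log-concave of order $\infty$.

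Take $n=2k$, $b=r_+\tau/k$, and $c=r_-\tau/k$, where $k$ is large. We claim that the configuration after $n$ rounds converges in total variation to that of ASEP at time $\tau$. This will complete the proof because log-concavity is preserved by limits.

Fix $L\geq1$, and truncate both processes by allowing only jumps within $\{-L+1,\ldots,L\}$. The truncated ASEP has finitely many states; let $Q$ be its generator. Two consecutive truncated rounds have transition matrix $I+\tau Q/k+O(k^{-2})$, whose $k$th power tends to $e^{\tau Q}$.

Each process can be coupled to agree with its truncation until a particle reaches $L$ or a hole reaches $-L+1$. In either process, the expected number of rightward steps of the rightmost particle is at most $2r_+\tau$. The same bound holds for the leftward steps of the leftmost hole. By Markov's inequality, each coupling fails with probability at most $4r_+\tau/L$, uniformly in $k$. Letting $k\to\infty$ and then $L\to\infty$ proves the claim.
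\end{proof}

\subsection{Polynuclear Growth}
We use the degeneration from \cite{ABW}.

\begin{proof}[Proof of \cref{thm:PNG}]
Consider the $n\times n$ square with $b=1-\theta/n^2$ and $c=q$, where $n^2\geq\theta$. Mark each vertex independently with probability $\theta/n^2$. A single path entering a vertex from the left turns up exactly when that vertex is marked.

Regard occupied vertical edges and empty horizontal edges as pieces of rays. A marked vertex that no ray enters emits one ray upward and one to the right. A single ray entering a vertex continues straight. Two rays entering a vertex both continue with probability $q$ and both stop otherwise. The height $H_{n,n}$ counts the rays reaching the top side.

As $n\to\infty$, the number of marked vertices tends to a Poisson variable with mean $\theta$. With probability tending to $1$, no two of them share a row or a column. On this event, no ray enters a marked vertex. Moreover, given their number, the marked vertices have the relative order of a uniform permutation, as do the Poisson points. Hence, $H_{n,n}$ converges in distribution to $L_{\theta,q}$. The result follows from \cref{thm:height}.
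\end{proof}

\subsection{A Local Limit Theorem}
Consider ASEP with step initial data, $r_+=1$, and $r_-=q\in[0,1)$. Fix $\nu\in(-1,1)$, and set
\[
 Y_\tau=X_{\tau/(1-q)}(\lfloor\nu\tau\rfloor),\qquad
 \mu_\tau=\frac{(1-\nu)^2}{4}\,\tau,\qquad
 \sigma_\tau=2^{-4/3}(1-\nu^2)^{2/3}\tau^{1/3}.
\]
Johansson \cite{Johansson} for $q=0$, and Tracy and Widom \cite{TW} in general, proved that $(\mu_\tau-Y_\tau)/\sigma_\tau$ converges in distribution to the GUE Tracy--Widom law as $\tau\to\infty$. Let $f$ be the density of this law, which is continuous.

\begin{corollary}\label{cor:local}
Put $\xi_{\tau,j}=(\mu_\tau-j)/\sigma_\tau$. There is a constant $\delta>0$ such that
\[
 \lim_{\tau\to\infty}\ \sup_{j\in\ZZ}\ e^{\delta|\xi_{\tau,j}|}\,\big|\sigma_\tau\,\PP(Y_\tau=j)-f(\xi_{\tau,j})\big|=0.
\]
In particular, all moments of $(\mu_\tau-Y_\tau)/\sigma_\tau$ converge to those of the Tracy--Widom law.
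\end{corollary}

\begin{proof}
We use the following result of Cule and Samworth \cite[Proposition~2]{CS}. Suppose log-concave probability densities $f_k$ on $\RR$ converge in distribution to a continuous density $f$. Then $f$ is log-concave, and for all sufficiently small $\delta>0$, depending only on $f$, the function $e^{\delta|\xi|}f(\xi)$ is bounded and $\sup_\xi e^{\delta|\xi|}|f_k(\xi)-f(\xi)|\to0$.

Let $p_j=\PP(Y_\tau=j)$ and $\varepsilon_\tau=\max_jp_j$. Since the limiting law has no atoms, $\varepsilon_\tau\to0$. Define $g_\tau\colon\RR\to\RR_{\geq0}$ by setting $g_\tau(j)=p_j$, interpolating the logarithm linearly between consecutive positive values, and setting $g_\tau=0$ elsewhere. By \cref{thm:ASEP}, the function $g_\tau$ is log-concave. Its integral over $[j,j+1]$ lies between $p_j$ and $p_{j+1}$. Since $(p_j)$ is unimodal, we have
\[
 \sum_{j\in\ZZ}\Big|\int_j^{j+1}g_\tau(s)\dd s-p_j\Big|\leq\sum_{j\in\ZZ}|p_{j+1}-p_j|=2\varepsilon_\tau.
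\]
Thus, $I_\tau=\int_\RR g_\tau$ tends to $1$, and the log-concave densities $\xi\mapsto\sigma_\tau g_\tau(\mu_\tau-\sigma_\tau\xi)/I_\tau$ converge in distribution to $f$. Apply the cited result along any sequence $\tau\to\infty$, and evaluate at $\xi=\xi_{\tau,j}$. This proves the first assertion. It also gives a uniform exponential tail bound for large $\tau$, which implies convergence of the moments.
\end{proof}

The same proof, with \cref{thm:height} in place of \cref{thm:ASEP}, gives a local form of the Tracy--Widom limit theorem for $H_{m,n}$ in \cite{BCG}.

\section{Further Directions}\label{sec:questions}

\subsection{Other Boundary Conditions}
Our proof uses the step initial data to obtain a monomial eigenvector, and it uses the absence of walls to label the rows and columns consistently. \Cref{ex:gate} shows that some hypothesis on the initial distribution is necessary.

\begin{question}
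Consider ASEP on a finite interval with closed ends, with all particles initially packed to the left. Is the generating polynomial of the set of occupied sites Lorentzian at every time?
\end{question}

\subsection{A Fixed Number of Points}
Chen \cite{Chen} conjectured that the length of the longest increasing subsequence of a uniform permutation of fixed size is log-concave. \Cref{thm:PNG} concerns a Poisson size and does not imply this conjecture. It suggests the following extension.

\begin{question}
Is $L_{\theta,q}$ still log-concave after conditioning on the number of Poisson points?
\end{question}

\end{document}
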